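# Neutral Higgs effects in $B\to K_0^*(1430)\ell^+\ell^-$ and $B\to K^*\ell^+\ell^-$ decays without hadronic input

Claude

*Autonomous unpublished manuscript*

## Abstract

We study neutral Higgs boson exchange in $B\to K_0^*(1430)\ell^+\ell^-$, $B\to K^*\ell^+\ell^-$ and all other $B\to K\pi\ell^+\ell^-$ channels, for arbitrary complex scalar and pseudoscalar couplings. The results hold to all orders in QCD and to lowest order in QED. First, we construct a ratio of lepton spin observables in which the form factors, charm loops and $K\pi$ line shape cancel identically. If the scalar coupling is nonzero, this ratio determines both couplings, including a sign that no $B_s\to\ell^+\ell^-$ observable can fix. Second, we derive the optimal limits that $B_s\to\mu^+\mu^-$ places on the semileptonic spectra. With Standard Model values of the axial coupling and the $B_s$ mixing phase, Higgs exchange can raise the $K_0^*$ and $K^*$ branching ratios by at most $3.2\%$ and $4.1\%$ at two standard deviations, for $\ell=\mu$ or $\tau$. A strong suppression of the tau channel remains allowed. Third, the positivity bound $|A_{FB}|\le F_H/2$ for the scalar channel is strengthened to $|A_{FB}|\le0.15F_H$ for $q^2\le6$ GeV$^2$.

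## 1 Introduction

The Standard Model (SM) describes collider data very well, but it explains neither dark matter nor the smallness of the electroweak scale. Supersymmetry (SUSY) addresses both questions. It also requires a second Higgs doublet, whose neutral Higgs bosons (NHBs) acquire flavor changing couplings through sparticle loops.

These particles can be sought indirectly even when they are too heavy to be produced. The loop induced transition $b\to s\ell^+\ell^-$ is well suited to this, since NHB exchange generates scalar and pseudoscalar operators that are negligible in the SM.

Among the exclusive modes, $B\to K_0^*(1430)\ell^+\ell^-$ was studied in the SM in [1] and in SUSY models in [2, 3]. Bashiry, Bayar and Azizi [3] compared it with $B\to K^*\ell^+\ell^-$ at three benchmark points. They found larger deviations in the scalar channel, with enhancements of up to an order of magnitude, and proposed the muon to electron ratio $R$ as a further probe. Their calculation required sum rule form factors, a narrow $K_0^*$ and assumed charmonium couplings.

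Later work has improved the form factors [4], treated the $K\pi$ S wave with finite width [5] and considered other new physics [6]. These predictions still depend on hadronic models, and the S wave charm loop is left open in [5]. Correlations between $B_s\to\mu^+\mu^-$ and semileptonic observables were studied in [7, 8], again with form factor input.

Lepton spins carry further information. Single and double polarization asymmetries are known to be sensitive to scalar operators [9], and theoretically clean tau asymmetries were proposed for a $Z$ factory in [10]. The three spin operators used below are standard for the decay of a spin zero particle [11], and the spin structure of $B_s\to\tau^+\tau^-$ was recently analyzed in [12]. In a semileptonic decay, however, the spin zero amplitude comes together with a poorly known spin one amplitude.

Here we show that the spin one amplitude can be eliminated exactly. This gives an observable that is sensitive to NHB exchange and contains no hadronic quantity, Eq. (15). We also replace the benchmark predictions of [3] by optimal limits over the whole space of NHB couplings, Eq. (23), and sharpen the bound on the forward–backward asymmetry, Eqs. (25) and (26). To our knowledge these three results are new.

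Section 2 contains the amplitude and the derivations. Section 3 gives the numerical consequences and our conclusions.

## 2 Decay amplitude and observables of the $B\to K\pi\,\ell^+\ell^-$ decays in the SUSY models

We use the normalization of [3] and include the operators of opposite quark chirality:

$$
\begin{aligned}
{\cal H}_{eff}=N\Big[&\bar s\gamma_\mu(1-\gamma_5)b\;\bar\ell\gamma^\mu(C_9+C_{10}\gamma_5)\ell+\bar s(1+\gamma_5)b\;\bar\ell(C_{Q_1}+C_{Q_2}\gamma_5)\ell\\
+\,&\bar s\gamma_\mu(1+\gamma_5)b\;\bar\ell\gamma^\mu(C_9'+C_{10}'\gamma_5)\ell+\bar s(1-\gamma_5)b\;\bar\ell(C_{Q_1}'+C_{Q_2}'\gamma_5)\ell\Big]+{\cal H}_{had},
\end{aligned}\tag{1}
$$

where $N=G_F\alpha V_{tb}V_{ts}^*/(2\sqrt2\pi)$. The term ${\cal H}_{had}$ contains all dipole and four-quark operators, with arbitrary coefficients. Leptonic tensor operators are omitted, since heavy new physics does not generate them at dimension six [13]. We work to lowest order in $G_F$ and $\alpha$ and make no approximation in QCD. Define

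$$
c_A=C_{10}-C_{10}'\neq0,\qquad c_S=C_{Q_1}-C_{Q_1}',\qquad c_P=C_{Q_2}-C_{Q_2}',\qquad \bar m=m_b+m_s. \tag{2}
$$

Let $X$ be any $K\pi$ state, resonant or not. By parity, $\langle X|\bar sb|\bar B\rangle$ would have to be a pseudoscalar built from three independent momenta, so it vanishes. The amplitude for $\bar B\to X\ell^+\ell^-$ is therefore

$$
{\cal M}=N\left[V_\mu\,\bar u\gamma^\mu v+A_\mu\,\bar u\gamma^\mu\gamma_5v+h\,\bar u(c_S+c_P\gamma_5)v\right], \tag{3}
$$

with

$$
h=\langle X|\bar s\gamma_5b|\bar B\rangle,\qquad A_\mu=\langle X|(C_{10}+C_{10}')\bar s\gamma_\mu b-c_A\bar s\gamma_\mu\gamma_5b|\bar B\rangle .
$$

The operators in ${\cal H}_{had}$ reach the leptons through one photon. All their effects, including the charmonium resonances, are thus contained in $V_\mu$, which we leave arbitrary.

Let $q$ be the dilepton momentum. The equations of motion give $q^\mu\langle\bar s\gamma_\mu b\rangle=(m_b-m_s)\langle\bar sb\rangle=0$ and $q^\mu\langle\bar s\gamma_\mu\gamma_5b\rangle=-\bar mh$. Hence

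$$
q\cdot A=c_A\bar m\,h, \tag{4}
$$

a relation familiar from the helicity formalism [14]. We introduce $x=4m_\ell^2/q^2$, $\beta=\sqrt{1-x}$ and

$$
t=\frac{q^2}{m_{B_s}^2},\qquad P=1+\frac{m_{B_s}^2c_P}{2m_\ell\bar m\,c_A},\qquad S=\frac{m_{B_s}^2c_S}{2m_\ell\bar m\,c_A}. \tag{5}
$$

Without NHB exchange, $P=1$ and $S=0$.

**Spin state of the lepton pair.** In the dilepton rest frame, let $\ell^-$ move along the unit vector $\mathbf n$ with energy $E=\sqrt{q^2}/2$. In the Dirac representation,

$$
u=\sqrt{E+m_\ell}\begin{pmatrix}\varphi\\ \epsilon\,\sigma_n\varphi\end{pmatrix},\qquad
v=\sqrt{E+m_\ell}\begin{pmatrix}-\epsilon\,\sigma_n\eta\\ \eta\end{pmatrix},\qquad \epsilon=\frac{\beta E}{E+m_\ell}.
$$

Here $\sigma_n=\boldsymbol\sigma\cdot\mathbf n$ and $\eta=i\sigma_2\chi^*$, where $\varphi$ and $\chi$ are the rest frame spin states of $\ell^-$ and $\ell^+$. Direct multiplication gives $\bar u\Gamma v=\sqrt{q^2}\,\varphi^\dagger\hat\Gamma\eta$, with

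$$
\begin{array}{c|cccccc}
\Gamma&1&\gamma_5&\gamma^0&\gamma^0\gamma_5&\boldsymbol\gamma&\boldsymbol\gamma\gamma_5\\ \hline
\hat\Gamma&-\beta\sigma_n&1&0&\sqrt x&\boldsymbol\sigma_\perp+\sqrt x\,\mathbf n\,\sigma_n&i\beta\,\boldsymbol\sigma\times\mathbf n
\end{array}\tag{6}
$$

where $\perp$ denotes the part orthogonal to $\mathbf n$.

Let $\boldsymbol\sigma_\mp$ act on the spin of $\ell^\mp$ and let $|0\rangle$ be the spin singlet. Then $\varphi^\dagger\eta=\sqrt2\langle\varphi\chi|0\rangle$, and the states $\sigma_-^i|0\rangle$ form an orthonormal basis of the triplet. Up to the factor $N\sqrt{2q^2}$, Eqs. (3)–(6) show that the pair is produced in the state

$$
|\psi\rangle=(a_0-\mathbf a\cdot\boldsymbol\sigma_-)|0\rangle, \tag{7}
$$

$$
\begin{aligned}
a_0&=\sqrt x\,A^0\,(1-t+tP),\\
\mathbf a&=\mathbf V_\perp+i\beta\,\mathbf n\times\mathbf A+\sqrt x\left(\mathbf V\cdot\mathbf n+\beta\,tS\,A^0\right)\mathbf n .
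\end{aligned}\tag{8}
$$

The hadronic quantities $\mathbf V$, $\mathbf A$ and $A^0$ do not depend on $\mathbf n$.

**Decay width.** We have $\langle\psi|\psi\rangle=|a_0|^2+|\mathbf a|^2$. Its cross terms are odd in $\mathbf n$ and vanish on angular integration. For $X$ of mass $m_X$, three-body phase space gives

$$
\frac{d\Gamma}{dq^2}=\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2}{1536\,\pi^5m_B^3}\,q^2\beta\sqrt\lambda\left[\Big(1+\frac x2\Big)|\mathbf V|^2+\beta^2|\mathbf A|^2+\frac{3x}2|A^0|^2\rho\right], \tag{9}
$$

$$
\rho=|1-t+tP|^2+\beta^2t^2|S|^2, \tag{10}
$$

where $\lambda=[(m_B+m_X)^2-q^2][(m_B-m_X)^2-q^2]$. For $K^*$ one sums over polarizations. For the continuum one integrates with the positive $K\pi$ phase space measure.

For the scalar meson, $\langle K_0^*(p')|\bar s\gamma_\mu\gamma_5b|\bar B(p)\rangle=f_+(p+p')_\mu+f_-q_\mu$, so that

$$
\xi\equiv\frac{|A^0|^2}{|\mathbf A|^2}=\frac{\left|m_B^2-m_{K_0^*}^2+q^2f_-/f_+\right|^2}{\lambda}. \tag{11}
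$$

The factors $m_b+m_s$ and $m_B^2-m_{K_0^*}^2$ found here correct the factors $m_b-m_s$ and $m_B^2+m_{K_0^*}^2$ printed in the NHB amplitudes of [3].

Let $\Gamma_0$ be the width with $c_S=c_P=0$ and all other coefficients unchanged. Let $w_X$ be the fraction of $d\Gamma_0/dq^2$ due to the last term of Eq. (9). Then

$$
\frac{d\Gamma/dq^2}{d\Gamma_0/dq^2}=1+w_X(\rho-1),\qquad 0\le w_X\le1. \tag{12}
$$

At a given $q^2$, the relative NHB effects in the two channels of [3] are thus in the ratio $w_{K_0^*}/w_{K^*}$, whatever the NHB couplings are.

At zero recoil, rotational invariance fixes $w_X$ (compare [15]). A spin zero state has $\mathbf V=\mathbf A=0$ there, while a spin one state has $A^0=0$. Unless the remaining amplitudes vanish accidentally, $w_X=1$ at the endpoint of the S wave spectrum and $w_X=0$ at the endpoint of the $K^*$ spectrum. The scalar channel therefore reaches the largest sensitivity that any channel can have.

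**An observable without hadronic input.** The projector on the singlet is $\Pi=\frac14(1-\boldsymbol\sigma_-\cdot\boldsymbol\sigma_+)$. The Pauli algebra gives

$$
-4\,\Pi\;\mathbf n\cdot\boldsymbol\sigma_-=\mathbf n\cdot(\boldsymbol\sigma_+-\boldsymbol\sigma_-)+i\,\mathbf n\cdot(\boldsymbol\sigma_-\times\boldsymbol\sigma_+). \tag{13}
$$

From Eqs. (7) and (8),

$$
\begin{aligned}
\langle\psi|\Pi|\psi\rangle&=|a_0|^2=x|A^0|^2\,|1-t+tP|^2,\\
-\langle\psi|\Pi\;\mathbf n\cdot\boldsymbol\sigma_-|\psi\rangle&=a_0^*\,\mathbf a\cdot\mathbf n=x(1-t+tP)^*\left[\beta\,tS\,|A^0|^2+A^{0*}\,\mathbf V\cdot\mathbf n\right].
\end{aligned}\tag{14}
$$

The vector $\mathbf A$ has dropped out. The only term containing $\mathbf V$ is odd in $\mathbf n$ and vanishes on integration over the lepton direction. Both lines are then proportional to $|A^0|^2$, with coefficients that do not depend on $X$. This factor cancels in their ratio, even after a sum over any set of $K\pi$ states.

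Writing $\langle\cdots\rangle$ for the average over events at fixed $q^2$, we obtain

$$
\boxed{\,Z\equiv\frac{\langle\mathbf n\cdot(\boldsymbol\sigma_+-\boldsymbol\sigma_-)\rangle+i\langle\mathbf n\cdot(\boldsymbol\sigma_-\times\boldsymbol\sigma_+)\rangle}{1-\langle\boldsymbol\sigma_-\cdot\boldsymbol\sigma_+\rangle}
=\frac{\beta\,tS}{1-t+tP}=\frac{\beta\,q^2c_S}{2m_\ell\bar m\,c_A+q^2c_P}\,} \tag{15}
$$

wherever the singlet fraction $\langle\Pi\rangle$ is nonzero.

This is our main result. The function $Z(q^2)$ is the same for $K_0^*$, $K^*$, $K_2^*$, the continuum and any interfering mixture of them. It is independent of $C_7$, $C_9$ and the charm loop. It is also unchanged by any spin independent acceptance that is even under $\mathbf n\to-\mathbf n$. The same derivation applies to $\bar B\to\bar K\ell^+\ell^-$, with $h=\langle\bar K|\bar sb|\bar B\rangle$, $\bar m=m_b-m_s$, and sums of Wilson coefficients in place of the differences in Eq. (2).

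If $S\ne0$, Eq. (15) describes a straight line in $1/q^2$:

$$
\frac{\beta}{Z}=\frac{c_P}{c_S}+\frac1S\,\frac{m_{B_s}^2}{q^2}. \tag{16}
$$

Its slope and intercept determine the two complex numbers $S$ and $P$. In the MSSM with heavy Higgs bosons and negligible primed coefficients, $c_P\simeq-c_S$ [7], so the intercept must be $-1$.

By contrast, every $B_s\to\ell^+\ell^-$ observable, including those of [12], is invariant under $(P,S)\to(-P,-S)$, which only reverses the sign of the amplitude. The term $1-t$ in Eq. (15) breaks this degeneracy.

Finite bins do not bring the form factors back. Let ${\cal N}$ and ${\cal D}$ be the numerator and denominator in the definition of $Z$, each multiplied by $d\Gamma/dq^2$. For every bin, Eq. (15) implies

$$
\int dq^2\,(1-t)\,{\cal N}+P\int dq^2\,t\,{\cal N}-S\int dq^2\,\beta t\,{\cal D}=0. \tag{17}
$$

This is an exact linear equation for $P$ and $S$, whose coefficients are weighted sums over events. Once $P$ and $S$ are known, the NHB shift of the spectrum also follows from data alone. By Eqs. (12) and (14), it equals $\langle\Pi\rangle(\rho-1)/|1-t+tP|^2$ times the measured $d\Gamma/dq^2$.

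At fixed $q^2$ and lepton flavor, nothing more can be learned about $P$ and $S$ without hadronic input. Two pairs $(1-t+tP,\ tS)$ with the same $Z$ differ by a common factor, and in Eq. (8) this factor can be absorbed into the unknown $A^0$.

In particular, some input is needed when $S=0$, and here the scalar meson has an advantage. Its vectors $\mathbf V$ and $\mathbf A$ both lie along its direction of flight. Let $\theta$ be the angle between this direction and $\mathbf n$, and let $\mathbf e$ be the unit normal to both. Then $|\mathbf a\cdot\mathbf e|^2=\beta^2|\mathbf A|^2\sin^2\theta$. This is the expectation value of the projector $(\mathbf e\cdot\boldsymbol\sigma_-)\Pi(\mathbf e\cdot\boldsymbol\sigma_-)$ in the state (7). Averaging over $\mathbf n$ gives

$$
Y\equiv\frac{1-\langle\boldsymbol\sigma_-\cdot\boldsymbol\sigma_+\rangle}{1+\langle\boldsymbol\sigma_-\cdot\boldsymbol\sigma_+\rangle-2\langle(\mathbf e\cdot\boldsymbol\sigma_-)(\mathbf e\cdot\boldsymbol\sigma_+)\rangle}=\frac{3x}{2\beta^2}\,\xi\,|1-t+tP|^2. \tag{18}
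$$

Thus $Y$ is also free of charm loops, and it requires only the ratio $f_-/f_+$.

**Limits on the branching ratios.** We now take $\ell=\mu,\tau$ and make two further assumptions.

- As in [3], the NHB coefficients are proportional to $m_\ell$ and $c_A$ is lepton universal. Then $P$ and $S$ do not depend on $\ell$. This is not needed for the muon channel.
- The coefficient $c_A$ is real and the $B_s$ mixing phase has its SM value. We remove this assumption below.

The time integrated $B_s\to\mu^+\mu^-$ branching ratio, divided by its SM value, is [16]

$$
\bar R=\Big(\frac{c_A}{C_{10}^{SM}}\Big)^2r^2,\qquad r^2=({\rm Re}P)^2+\beta_s^2({\rm Im}S)^2+\kappa\left[({\rm Im}P)^2+\beta_s^2({\rm Re}S)^2\right]. \tag{19}
$$

Here $\beta_s^2=1-4m_\mu^2/m_{B_s}^2$, and $\kappa=(1-y_s)/(1+y_s)$ with $y_s=\Delta\Gamma_s/2\Gamma_s$. The terms multiplied by $\kappa$ come from the light mass eigenstate. A lower detection efficiency for this state simply reduces $\kappa$.

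Put $P_1={\rm Re}P$. Since $\kappa\le1$ and $\beta\le\beta_s$, Eq. (19) implies

$$
|P_1|\le r,\qquad({\rm Im}P)^2+\beta^2|S|^2\le\frac{r^2-P_1^2}{\kappa}. \tag{20}
$$

Inserting this in Eq. (10), we find

$$
(1-t+tP_1)^2\le\rho\le(1-t+tP_1)^2+\frac{t^2(r^2-P_1^2)}\kappa . \tag{21}
$$

The derivative of the right side with respect to $P_1$ is $2t[1-t-tP_1(1/\kappa-1)]$. It is nonnegative on $|P_1|\le r$ provided that

$$
t\,r\,(1/\kappa-1)\le1-t, \tag{22}
$$

which we verify in Section 3. The maximum then lies at $P_1=r$. By Eq. (12), the ratio of spectra lies between $1$ and $\rho$. With $[y]_+=\max(y,0)$, we conclude that

$$
\boxed{\;[1-t(1+r)]_+^2\;\le\;\frac{d\Gamma/dq^2}{d\Gamma_0/dq^2}\;\le\;\big(1+t\,[r-1]_+\big)^2\;} \tag{23}
$$

for every $K\pi$ channel. In particular, if $r\le1$, NHB exchange cannot increase any of these rates.

Both limits widen as $t$ or $r$ grows. They therefore hold for integrated rates, with $t$ taken at the upper edge of the bin, and with an experimental upper limit in place of $r$. They also hold for the CP conjugate decay, which has the same $\rho$.

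The upper limit for $r\ge1$ and the lower limit, wherever it is nonzero, cannot be improved. They are attained for $(P,S)=(r,0)$ and $(-r,0)$, respectively, by the S wave at zero recoil, where $w_X=1$.

For arbitrary phases of $c_A$ and of $B_s$ mixing, define $r^2=\bar R\,|C_{10}^{SM}/c_A|^2$. Each mass eigenstate still has weight at least $\kappa$, so $|P|^2+\beta_s^2|S|^2\le r^2/\kappa$. All limits then hold with $(r,\kappa)$ replaced by $(r/\sqrt\kappa,1)$. Similarly, if threshold corrections give $C_Q^\tau/m_\tau=\zeta\,C_Q^\mu/m_\mu$ with $\zeta>0$, one replaces $t$ by $\zeta t$ in Eqs. (21)–(23) for the tau channel.

**Forward–backward asymmetry.** The quantity $Z$ also constrains unpolarized data. For the S wave, the normalized angular distribution has the form [17]

$$
\tfrac34(1-F_H)\sin^2\theta+\tfrac12F_H+A_{FB}\cos\theta,
$$

and positivity gives the familiar bound $|A_{FB}|\le F_H/2$.

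Let $V$ be the only component of $\mathbf V$, and put $b_1=\sqrt x\,V$ and $b_2=\sqrt{x\rho}\,A^0$. Evaluating $|a_0|^2+|\mathbf a|^2$ at $\cos\theta=\pm1$ gives, with a common positive factor,

$$
\tfrac12F_H\propto|b_1|^2+|b_2|^2,\qquad A_{FB}\propto2\,{\rm Re}\Big(b_1^*b_2\,\frac{\beta tS}{\sqrt\rho}\Big). \tag{24}
$$

Now $2|b_1b_2|\le|b_1|^2+|b_2|^2$ and $\beta^2t^2|S|^2/\rho=|Z|^2/(1+|Z|^2)$. Therefore

$$
|A_{FB}|\le\frac{F_H}2\,\frac{|Z|}{\sqrt{1+|Z|^2}}. \tag{25}
$$

Equality holds for $|b_1|=|b_2|$ and a suitable phase of $V$.

To bound $Z$, write $d=1-t$, $g=tr$ and $y=tP_1$. Equation (20) gives $\kappa|Z|^2\le(g^2-y^2)/(d+y)^2$. The identity

$$
g^2(d+y)^2-(d^2-g^2)(g^2-y^2)=(d\,y+g^2)^2
$$

then shows that

$$
|Z|^2\le\frac{t^2r^2}{\kappa\,[(1-t)^2-t^2r^2]}\qquad\text{for }t(1+r)<1. \tag{26}
$$

The right side increases with $t$, and Eq. (25) is linear in the rate. The resulting bound thus survives integration over $q^2$ and over the S wave mass spectrum.

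## 3 Numerical results

All numbers in this section follow by substitution in the formulas above. We use $m_B=5.28$, $m_{B_s}=5.367$, $m_{K_0^*}=1.425$, $m_{K^*}=0.896$, $m_\mu=0.1057$, $m_\tau=1.777$ and $\bar m=4.3$, all in GeV.

LHCb finds ${\cal B}(B_s\to\mu^+\mu^-)=(3.25^{+0.26\,+0.13}_{-0.25\,-0.12})\times10^{-9}$ [18], and the SM prediction is $(3.66\pm0.14)\times10^{-9}$ [19]. Adding the errors in quadrature gives $\bar R=0.888\pm0.086$, or $\bar R\le1.06$ at two standard deviations. This means $r\le1.03$ for $c_A=C_{10}^{SM}$, and $r\le1.29$ for the value $c_A=0.80\,C_{10}^{SM}$ used in [3].

The measurement assumes decay of the heavy eigenstate, and its value rises by $9.2\%$ for the light one [18]. We apply this Run 3 factor to the combined result. With $y_s=0.059$, from the widths quoted in [12], we have $\kappa=0.889/1.092=0.814$. Since $t\le0.751$ in every $K\pi$ channel, condition (22) holds for all $r\le1.4$. The resulting limits are listed in Table 1.

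| Channel | $q^2_{max}$ (GeV$^2$) | $t_{max}$ | $c_A=C_{10}^{SM}$ | $c_A=0.80\,C_{10}^{SM}$ |
|---|---|---|---|---|
| any $K\pi$, low $q^2$ ($\mu$ only) | 6 | 0.208 | 1.013 | 1.13 |
| $K_0^*(1430)$ | 14.9 | 0.516 | 1.032 | 1.33 |
| $K^*$ | 19.2 | 0.667 | 1.041 | 1.43 |
| any $K\pi$ | 21.6 | 0.751 | 1.046 | 1.49 |

Table 1: Upper limits on ${\cal B}/{\cal B}_0$ for $\ell=\mu,\tau$, rounded upward. The resonance rows use the nominal masses. The last row covers any line shape.

The models SUSY I and SUSY II of [3] differ only in their NHB coefficients. The ratio of their $K_0^*$ branching ratios was found there to be about $2$ for muons and $13$ for taus. Table 1 limits this ratio to $1.33$, for any NHB couplings, form factors and charmonium amplitudes. The muon couplings of SUSY II and SUSY III themselves give $\bar R\approx27$ and $\bar R\approx130$, and are excluded.

A weak hadronic assumption restricts the muon channel much further. The form factors of [1] satisfy $f_-=-f_+$ to within $1\%$ for $q^2\le6$ GeV$^2$. Suppose only that $|1+f_-/f_+|\le1$.

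For $1\le q^2\le6$ GeV$^2$, Eq. (11) then gives $\xi\le(m_B^2-m_{K_0^*}^2)^2/\lambda\le1.94$. Hence

$$
t\,w_{K_0^*}\le\frac{3xt\,\xi}{2\beta^2}=\frac{6m_\mu^2}{m_{B_s}^2}\,\frac{\xi}{\beta^2}\le4.8\times10^{-3}.
$$

For $r\le1.03$, Eq. (21) gives $-4.06\le(\rho-1)/t\le0.061$. NHB effects in the electron channel are smaller by $m_e^2/m_\mu^2$. The muon to electron ratio $R$ of [3] therefore obeys

$$
-2\times10^{-2}\le R/R_0-1\le3\times10^{-4}, \tag{27}
$$

where $R_0$ is its value without NHB exchange.

No hadronic assumption is needed for the asymmetry. For $r\le1.03$ and $q^2\le6$ GeV$^2$, Eq. (26) gives $|Z|\le0.313$, and Eq. (25) becomes

$$
|A_{FB}|\le0.15\,F_H. \tag{28}
$$

This is more than three times stronger than positivity alone.

Large effects remain possible in the tau channel. We illustrate them with three points that have $c_A=C_{10}^{SM}$ and agree with the branching ratio and effective lifetime measured in [18]. Such degenerate solutions of $B_s\to\mu^+\mu^-$ are discussed in [20].

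- **A:** $(P,S)=(1,0)$. There is no NHB exchange.
- **B:** $(P,S)=(0,1)$. This obeys the MSSM relation $c_P=-c_S$.
- **C:** $(P,S)=(-1,0)$. In the heavy Higgs limit this needs primed and unprimed couplings of equal size. All $B_s\to\ell^+\ell^-$ observables take their SM values.

These are points of the effective theory. We have not tested whether complete SUSY spectra realizing them pass the direct searches.

The $K_0^*\tau^+\tau^-$ window, $12.6\le q^2\le14.9$ GeV$^2$, contains the point $q^2=m_{B_s}^2/2=14.4$ GeV$^2$, which lies above the $\psi(2S)$. At this $q^2$ the singlet amplitude of point C vanishes. Table 2 shows the observables there.

Only its last column uses a hadronic model. The narrow width form factors of [1] give $f_+=0.590$, $f_-=-0.632$ and $\xi=7.7$. Then $w_{K_0^*}=0.87$ for $|\mathbf V|=|\mathbf A|$, and it varies from $0.92$ to $0.77$ as $|\mathbf V|^2/|\mathbf A|^2$ goes from $1/2$ to $2$.

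| Point | $\bar R$ | $\rho$ | $Z$ | $Y/Y_0$ | $d\Gamma/d\Gamma_0$ for $K_0^*$ |
|---|---|---|---|---|---|
| A | 1 | 1 | 0 | 1 | 1 |
| B | 0.81 | 0.28 | 0.35 | 0.25 | 0.38 |
| C | 1 | 0 | 0 (as a limit) | 0 | 0.13 |

Table 2: Tau channel at $q^2=14.4$ GeV$^2$, where $x=0.877$ and $\beta=0.351$. $Y_0$ is the value of $Y$ without NHB exchange.

The three points are clearly separated, although present $B_s\to\mu^+\mu^-$ data cannot distinguish them. In the $K^*$ channel, $Z$ at point B grows to $0.57$ at $q^2=16$ GeV$^2$ and to $0.91$ at $18$ GeV$^2$.

The spin averages can be measured from the tau decays. For $\tau^\mp\to\pi^\mp\nu$, one replaces $\boldsymbol\sigma_\mp$ by $\pm3\hat{\mathbf p}_{\pi^\mp}$ in the event averages, where $\hat{\mathbf p}_{\pi^\mp}$ is the pion direction in the tau rest frame. The kaon charge tags the $B$ flavor.

Such a measurement is beyond present experiments. The current limit is ${\cal B}(B^0\to K^{*0}\tau^+\tau^-)<2.8\times10^{-4}$, against an SM value of order $10^{-7}$ [21], so a facility like that studied in [10] is needed. Because $Z$ is universal, all $K\pi$ events can be pooled without a partial wave analysis. The leading corrections to Eq. (15) come from QED. We have not computed them, and they may be enhanced near the $\tau^+\tau^-$ threshold and on the $\psi(2S)$ peak.

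In conclusion, NHB exchange enters all $B\to K\pi\ell^+\ell^-$ widths through the single function $\rho$, and the scalar channel has maximal sensitivity to it at zero recoil. For couplings proportional to the lepton mass, the large enhancements found in [3] are now excluded independently of any hadronic model, while a large suppression of the tau mode is still allowed. The spin ratio $Z$ has no QCD uncertainty. Whenever the scalar coupling is nonzero, its $q^2$ dependence determines both $P$ and $S$ and tests the MSSM relation between them.
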